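\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Err}{\operatorname{Err}}

\title[Convergence and optimal time step of the heat method]{Convergence and optimal time step of the \\ heat method on triangulated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The heat method computes geodesic distance on a triangle mesh from one backward Euler step of length $t$ and one Poisson problem. We determine how its uniform error, taken over all source vertices, depends on $t$ and on the mesh size $h$. For quasi-uniform triangulations of a closed surface, Delaunay or not, there are two regimes: (i)~if $h^2\ll t\ll1$, the method converges, with error at most $\sqrt t+h^2/t$ up to logarithms, and (ii)~if $t=O(h^2)$, which is the customary choice, it fails to converge on every surface and every sequence of meshes. The time step $h^{4/3}$ gives the rate $h^{2/3}$ up to logarithms, and in general this is optimal.
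\end{abstract}
\maketitle

\section{Introduction}

A short step of heat flow records different distances on a surface and on a mesh. If $u$ solves $(1-t\Delta)u=\delta_{x_0}$ on a closed Riemannian surface $M$, then Varadhan's formula \cite{V} states that
\begin{equation}\label{eq:varadhan}
\lim_{t\to0}-\sqrt t\,\log u=d:=\dist(x_0,\cdot)\ .
\end{equation}
On a fixed mesh with positive edge weights, $\log u/\log t$ tends instead to the number of edges separating a vertex from $x_0$. The \emph{heat method} of Crane, Weischedel and Wardetzky \cite{CWW}, a standard tool in geometry processing, operates between these two limits. It computes $u$ on a mesh of size $h$, forms the unit field $X=-\nabla u/|\nabla u|$, and returns the piecewise linear function $\varphi$ whose gradient best fits $X$. Its authors choose $t$ proportional to $h^2$ on the basis of experiments. They leave open the determination of a provably optimal time step, and point to the cut locus as the obstacle. We are not aware of a convergence proof for any choice of $t$. This article settles both questions for closed surfaces.

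To describe the results, let $\Err(h,t)$ be the maximum of $\|\varphi-d\|_\infty$ over all source vertices. We assume that the mesh is quasi-uniform and approximates the metric to second order, see Assumptions \ref{ass:shape} and \ref{ass:metric}. Theorem~\ref{thm:upper} shows that, for small $t$ and $h^2/t$,
\begin{equation}\label{eq:intro-upper}
\Err(h,t)\le C\vartheta|\log\vartheta|\ ,\qquad \vartheta=\sqrt t\,|\log\sqrt t|+h^2/t\ ,
\end{equation}
and Theorem~\ref{thm:lower} shows that every such mesh of every surface satisfies
\begin{equation}\label{eq:intro-lower}
\Err(h,t)\ge c\min\{1,h^2/t\}\ .
\end{equation}
Thus, as $h,t\to0$, the heat method converges \emph{if and only if} $h^2/t\to0$. In particular it does not converge for $t=mh^2$, whatever the constant $m$. The choice $t=h^{4/3}$ gives $\Err=O(h^{2/3}|\log h|^2)$. Under a mild condition on the cut locus, satisfied for instance by all flat tori, we also prove $\Err(h,t)\ge c\sqrt t$. The exponents $4/3$ and $2/3$ are then optimal on every mesh.

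Two similar regimes were found by Schwarz, Sturm and Wardetzky \cite{SSW}. They observed that the geometric Laplacian of an isoradial graph has exactly the second moments of the Euclidean one. From this they derived a large deviation principle, and Varadhan's formula for the discrete heat kernel at times $h^\beta$ with $\beta<1$. For $\beta>1$ they found the combinatorial distance. The paths that dominate \eqref{eq:varadhan} take a time of order $\sqrt t$, so their dichotomy suggests the threshold $\sqrt t\sim h$. Our main tool is a \emph{large deviation estimate} of the same kind, Proposition~\ref{prop:ld}. On a general mesh the second moments are exact only triangle by triangle, and edge weights may be negative, so that there is no random walk. We apply exponential tilting to the resolvent, and recover positivity from a continuum equation.

The closest numerical result that we know is by Bonnans, Bonnet and Mirebeau \cite{BBM}. They prove convergence of the logarithmic transform for a monotone scheme on Cartesian grids, and show that it is consistent of order $2/3$ when $\sqrt t=h^{2/3}$. Unstructured meshes and the normalization and Poisson steps are not covered by that theorem. Related distance approximations are compared in \cite{BF}.

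Several auxiliary techniques are classical. Exponential weights go back to Agmon \cite{A}, and were used for finite elements by Schatz and Wahlbin \cite{SW}. L\"u and Wang \cite{LW} recently used weighted error estimates to transfer Carleman inequalities to finite element schemes. Lemma~\ref{lem:green} follows Frehse and Rannacher \cite{FR}. Semiconcavity, which is how we handle the cut locus, enters integral error estimates for Hamilton--Jacobi equations in the work of Lin and Tadmor \cite{LT}.

\section{Preliminaries}

\subsection{Triangulated surfaces}
Let $(M,g)$ be a closed, connected, smooth Riemannian surface. Let $M_h$ be a simplicial surface glued from Euclidean triangles, with vertex set $V_h$ and piecewise flat metric $g_h$.

\begin{assumption}\label{ass:shape}
Every triangle has diameter at most $h$ and contains a disc of radius $c_sh$.
\end{assumption}

\begin{assumption}\label{ass:metric}
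There is a homeomorphism $\Psi:M_h\to M$ which, on every closed triangle, is of class $C^2$, has second covariant derivative bounded by $C_g$, and satisfies $|\Psi^*g-g_h|\le C_gh^2$.
\end{assumption}

This is the usual setting for meshes inscribed in a surface in $\mathbb R^3$, where $\Psi$ is the closest point projection \cite{D,HPW}. Both assumptions are in force throughout, and $h$ is small. Constants, including those implied by $\lesssim$ and $O(\cdot)$, depend only on $M$, $c_s$ and $C_g$. We identify $M_h$ with $M$ through $\Psi$. Unless stated otherwise, gradients, integrals and balls refer to $g$, and $(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and norm of $L^2(M)$.

Let $S_h$ be the space of continuous functions that are affine on each flat triangle, $\chi_p$ the hat function of $p\in V_h$, and $I_h$ the nodal interpolation. On every triangle $T$ we have the standard estimates
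\begin{align}
\|z-I_hz\|_{L^2(T)}+h\|\nabla(z-I_hz)\|_{L^2(T)}+h\|z-I_hz\|_{L^\infty(T)}&\lesssim h^2\|z\|_{H^2(T)}\ ,\label{eq:interp}\\
\|\nabla v\|_{L^2(T)}+\|v\|_{L^\infty(T)}&\lesssim h^{-1}\|v\|_{L^2(T)}\label{eq:inverse}
\end{align}
for $z\in H^2$ and $v\in S_h$. The next lemma contains everything about the cut locus that the convergence proof needs.

\begin{lemma}\label{lem:dist}
Let $d=\dist(x_0,\cdot)$. Then $\Delta d\le C/d$ as distributions, $\nabla^2d$ is a finite measure, and every Lipschitz function $\omega\ge0$ satisfies
\begin{equation}\label{eq:L}
\int\omega\,|\nabla^2d|\lesssim L(\omega):=\int\Big(\omega+\frac\omega d+|\nabla\omega|\Big)\ .
\end{equation}
Moreover, there is $\bar d\in S_h$ with $\|\nabla(d-\bar d)\|^2\lesssim h$.
\end{lemma}

\begin{proof}
By Hessian comparison, $\nabla^2d\le(C/d)g$ as distributions; see \cite{MM} for the semiconcavity of $d$. A nonnegative symmetric tensor is bounded by its trace, so $|\nabla^2d|\le C'/d-\Delta d$ as measures. Integrating by parts and using $|\nabla d|=1$ almost everywhere gives \eqref{eq:L}.

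Mollify $d$ at scale $h$ in a fixed atlas. The result $z$ satisfies $\|\nabla(d-z)\|_{L^1}\lesssim h$, $\|\nabla z\|_\infty+\|\nabla^2z\|_{L^1}\lesssim1$ and $\|\nabla^2z\|_\infty\lesssim h^{-1}$. Hence $\|\nabla(d-z)\|^2\lesssim h$ and $\|z\|_{H^2}^2\lesssim h^{-1}$. By \eqref{eq:interp} we may take $\bar d=I_hz$.
\end{proof}

\subsection{Cotan Laplacian}
For an edge vector $e$ of a flat triangle $T$, let $c_e^T$ be half the cotangent of the opposite angle. These weights, which may be negative, have exact second moments:
\[
\sum_{e\subset T}c_e^T\,e\otimes e=|T|\,\mathrm{id}\ .
\]
This is the trianglewise counterpart of the identity at vertices used in \cite{SSW}. It says that the cotan form $a_h$ on $S_h$ is the Dirichlet form of $g_h$. We write $a(v,\chi)=\int\langle\nabla v,\nabla\chi\rangle$ for the Dirichlet form of $g$. The mass form is $m_h(v,\chi)=\sum_pA_pv(p)\chi(p)$, where $A_p$ is one third of the flat area of the triangles at $p$.

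\begin{lemma}\label{lem:local}
Let $v,\chi\in S_h$. The contribution of a triangle $T$ to $(a_h-a)(v,\chi)$ is $O(h^2)\|\nabla v\|_{L^2(T)}\|\nabla\chi\|_{L^2(T)}$, and its contribution to $m_h(v,\chi)-(v,\chi)$ is $O(h^2)\|v\|_{H^1(T)}\|\chi\|_{H^1(T)}$. If $\rho>0$ has minimum $\rho_T$ and Lipschitz constant $\ell_T\lesssim\rho_T/h$ on $T$, then
\begin{equation}\label{eq:super}
\nabla I_h(\rho^2v)=\rho_T^2\nabla v+O\big(\rho_T\ell_T\|v\|_{L^\infty(T)}\big)\quad\text{on }T\ .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $g$ by $g_h$ changes areas and inner products by a relative error $O(h^2)$. On the flat triangle, $m_h$ integrates $I_h(v\chi)$, and $|I_h(v\chi)-v\chi|\lesssim h^2|\nabla v||\nabla\chi|$. Finally, the nodal values of $I_h(\rho^2v)-\rho_T^2v$ on $T$ are $O(h\rho_T\ell_T\|v\|_{L^\infty(T)})$.
\end{proof}

\subsection{The heat method}
\begin{definition}[\cite{CWW}]\label{def:method}
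Given $x_0\in V_h$ and $t>0$, let $u\in S_h$ solve
\begin{equation}\label{eq:heat}
m_h(u,\chi)+t\,a_h(u,\chi)=\chi(x_0)\quad\text{for all }\chi\in S_h\ .
\end{equation}
On each flat triangle let $X_h$ be the unit vector in the direction of $-\nabla^{g_h}u$, or zero if $u$ is constant there. The output is the function $\varphi\in S_h$ with $\varphi(x_0)=0$ and
\[
a_h(\varphi,\chi)=\int_{M_h}\langle X_h,\nabla^{g_h}\chi\rangle_{g_h}\,\mathrm dA_{g_h}\quad\text{for all }\chi\in S_h\ .
\]
\end{definition}

Let $X=-\nabla u/|\nabla u|$ be the corresponding field for the metric $g$, again zero where $\nabla u=0$. Taking $\chi=\varphi$ shows that $\|\nabla\varphi\|\lesssim1$. Assumption~\ref{ass:metric} then gives
\begin{equation}\label{eq:poisson}
\int\langle\nabla\varphi-X,\nabla\chi\rangle=O(h^2)\|\nabla\chi\|\quad\text{for all }\chi\in S_h\ .
\end{equation}
From now on we abbreviate
\[
\eps=\sqrt t\ ,\qquad\delta=h/\eps\ ,\qquad\vartheta=\eps|\log\eps|+\delta^2\ .
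\]
For small $t$ we have $\vartheta\ge\eps+\delta^2\ge h^{2/3}$.

\section{Euclidean Regime}

\begin{theorem}\label{thm:upper}
There are $t_0,\delta_0,R>0$ such that the following holds for $t\le t_0$, $h\le\delta_0\sqrt t$ and every source $x_0\in V_h$. The function $u$ is positive on $\{d\ge R\sqrt t\}$, and
\[
\sup_{d\ge R\sqrt t}\big|\sqrt t\log u+d\big|\lesssim\vartheta\ ,\qquad
\|X-\nabla d\|^2\lesssim\vartheta\ ,\qquad
\|\varphi-d\|_\infty\lesssim\vartheta|\log\vartheta|\ .
\]
\end{theorem}

The first estimate is proved in Section~\ref{ssec:ld}, together with an approximate eikonal equation for $-\eps\log u$. In Section~\ref{ssec:poisson} we carry this information through the normalization and the Poisson problem. We decrease $t_0$ and $\delta_0$ whenever necessary.

\subsection{Large deviation estimate}\label{ssec:ld}

\begin{proposition}\label{prop:ld}
For $t\le t_0$ and $\delta\le\delta_0$ there are $\psi\in C^2(M)$ and a Lipschitz function $\tilde\psi$ such that
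\begin{enumerate}
\item[(a)] $|\psi-d|\lesssim\vartheta$ and $|\tilde\psi-\psi|\lesssim\eps$;
\item[(b)] $|\nabla\psi|+\eps|\nabla^2\psi|\lesssim1$ and $|\nabla\psi|^2-1\le\eps\Delta\psi+C(\delta^2+e^{-d/\eps})$;
\item[(c)] $\eps^{-2}\int_{B_\eps(x)}|\nabla(\tilde\psi-\psi)|^2\lesssim\delta^2+e^{-d(x)/\eps}$ for all $x\in M$;
\item[(d)] $u>0$ and $\tilde\psi=-\eps\log(tu)$ on $\{d\ge R\eps\}$.
\end{enumerate}
\end{proposition}

For the rest of this subsection we divide $g$ and $g_h$ by $t$ and write $u$ for $tu$. Then \eqref{eq:heat} holds with $t=1$. Assumptions \ref{ass:shape} and \ref{ass:metric} hold with $\delta$ in place of $h$ and the same constants, and hence so do \eqref{eq:interp}, \eqref{eq:inverse} and Lemma~\ref{lem:local}. The rescaled surfaces have uniformly bounded geometry, at most quadratic area growth, and diameter $O(1/\eps)$. In particular, Sobolev inequalities and interior elliptic estimates on unit balls hold with uniform constants.

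Let $G_\nu=(\nu-\Delta)^{-1}$, and denote its kernel by the same symbol. For a constant $\kappa\ge6$, fixed in the next lemma, put
\[
G=G_{\kappa^2}\ ,\qquad b=a+\kappa^2(\cdot,\cdot)\ ,\qquad b_h=a_h+\kappa^2m_h\ .
\]
Define $G^hz\in S_h$ by $b_h(G^hz,\chi)=(z,\chi)$ for all $\chi\in S_h$. A \emph{tilt} is a Lipschitz function $\rho>0$ with $|\nabla\log\rho|\le3$. We set $\|z\|_\rho=\|\rho z\|$ and $\|z\|_{k,\rho}=\sum_{j\le k}\|\nabla^jz\|_\rho$. The reciprocal of a tilt is a tilt, and Sobolev's inequality on unit balls gives $\|\rho z\|_\infty\lesssim\|z\|_{2,\rho}$.

The point of the following lemma is that the discretization error is \emph{relative}: it is not amplified by the tilt, although $\rho$ may vary by a factor $e^{c/\eps}$.

\begin{lemma}\label{lem:tilt}
If $\kappa$ is a sufficiently large constant, then for all tilts $\rho$:
\begin{enumerate}
\item[(i)] if $v\in S_h$ and $|b_h(v,\chi)|\le B\|\chi\|_{1,1/\rho}$ for all $\chi\in S_h$, then $\|v\|_{1,\rho}\lesssim B$;
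\item[(ii)] $\|Gz\|_{k+2,\rho}\lesssim\|z\|_{k,\rho}$ for $k=0,2$;
\item[(iii)] $\|(G-G^h)z\|_\rho+\delta\|\rho(G-G^h)z\|_\infty\lesssim\delta^2\|z\|_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\chi=I_h(\rho^2v)$. By \eqref{eq:super} and \eqref{eq:inverse}, we have $\|\chi\|_{1,1/\rho}\lesssim\|v\|_{1,\rho}$ and $a_h(v,\chi)\ge c\|\nabla v\|_\rho^2-C\|v\|_\rho^2$. Also $m_h(v,\chi)=\sum_pA_p\rho(p)^2v(p)^2\ge c\|v\|_\rho^2$. These constants do not depend on $\kappa$. For large $\kappa$ we therefore get $b_h(v,\chi)\gtrsim\|v\|_{1,\rho}^2$.

(ii) For every positive Lipschitz weight $\rho$,
\begin{equation}\label{eq:agmon}
\big((\nu-\Delta)y,\rho^2y\big)=\|\nabla(\rho y)\|^2+\int\big(\nu-|\nabla\log\rho|^2\big)\rho^2y^2\ .
\end{equation}
Hence $\|Gz\|_\rho\lesssim\|z\|_\rho$. The claim follows by summing interior estimates over unit balls, on which $\rho$ varies by a bounded factor.

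(iii) Let $y=Gz$, $y_h=G^hz$ and $E=y-y_h$. For $\chi\in S_h$,
\[
b_h(y_h-I_hy,\chi)=b(y-I_hy,\chi)+(b-b_h)(I_hy,\chi)\ .
\]
By \eqref{eq:interp}, Lemma~\ref{lem:local}, (i) and (ii), we obtain $\|E\|_{1,\rho}\lesssim\delta\|z\|_\rho$. Next let $y^*=G(\rho^2E)$, so that $\|y^*\|_{2,1/\rho}\lesssim\|E\|_\rho$. Then
\[
\|E\|_\rho^2=b(E,y^*-I_hy^*)+(b_h-b)(y_h,I_hy^*)\lesssim\delta^2\|z\|_\rho\|E\|_\rho\ .
\]
For the uniform bound, apply \eqref{eq:interp} to $y-I_hy$ and \eqref{eq:inverse} to $I_hy-y_h$.
\end{proof}

\begin{lemma}\label{lem:kernel}
There is a constant $k$ such that, for $1/2\le\nu\le\kappa^2$ and $r=\dist(x,y)$,
\[
G_\nu(x,y)\gtrsim(1+r)^{-k}e^{-\sqrt\nu\,r}\ .
\]
\end{lemma}

\begin{proof}
For $r\le1$, compare with the Dirichlet Green function of $B_2(y)$. The bound $\Delta r\le C/r$ of Lemma~\ref{lem:dist} is scale invariant. So for $k\ge C$ the function $F=r^{-k}e^{-\sqrt\nu r}$ satisfies
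\[
\Delta F\ge\Big(\sqrt\nu+\frac kr\Big)\Big(\sqrt\nu+\frac{k-C}r\Big)F\ge\nu F
\]
weakly on $\{r>1\}$. The comparison principle finishes the proof.
\end{proof}

Let $K$ be the integral operator with kernel $e^{-3\dist(x,y)}$. By Lemma~\ref{lem:kernel} and the resolvent identity $G_2G_3=G_2-G_3$, we have the pointwise inequalities between kernels
\begin{equation}\label{eq:K}
K\lesssim G_3\le G_2\ ,\qquad G_2K\lesssim G_2\ .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:ld}]
\emph{A continuum equation.} Put $\beta=\kappa^2-1$ and $\gamma=G(\cdot,x_0)$. Define $\gamma_h\in S_h$ by $b_h(\gamma_h,\chi)=\chi(x_0)$ for $\chi\in S_h$. Since $(\gamma,z)=Gz(x_0)$ and $(\gamma_h,z)=G^hz(x_0)$, Lemma~\ref{lem:tilt} for the tilt $1/\rho$ gives
\[
\|\gamma\|_\rho\lesssim\rho(x_0)\ ,\qquad\|\gamma_h-\gamma\|_\rho\lesssim\delta\rho(x_0)\ .
\]
The function $v=u-\gamma_h$ satisfies $b_h(v,\chi)=\beta m_h(u,\chi)$. By Lemma~\ref{lem:tilt}(i) for $v$ and \eqref{eq:inverse} for $\gamma_h$, we get $\|u\|_{1,\rho}\lesssim\|u\|_\rho+\delta^{-1}\rho(x_0)$. Moreover,
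\[
b_h(v-\beta G^hu,\chi)=\beta\big(m_h(u,\chi)-(u,\chi)\big)\ ,
\]
so $\|v-\beta G^hu\|_\rho\lesssim\delta^2\|u\|_{1,\rho}$ by Lemmas \ref{lem:local} and \ref{lem:tilt}(i). Together with Lemma~\ref{lem:tilt}(iii), this shows that
\begin{equation}\label{eq:xi}
u=\beta Gu+\gamma+\xi\ ,\qquad\|\xi\|_\rho\lesssim\delta^2\|u\|_\rho+\delta\rho(x_0)\quad\text{for every tilt }\rho\ .
\end{equation}
Now smooth $u$ by setting $W=(\beta G)^2u$. Equation \eqref{eq:xi} gives
\begin{equation}\label{eq:W}
u=W+(1+\beta G)(\gamma+\xi)\ ,\qquad(1-\Delta)W=s+f\ ,
\end{equation}
where $s=\beta^2G\gamma$ and $f=\beta^2G\xi$.

For $x\in M$ take the tilt $\rho=e^{-3\dist(x,\cdot)}$ and put $N(x)=\|u\|_\rho$. Lemma~\ref{lem:tilt}(ii) and Sobolev's inequality yield
\begin{equation}\label{eq:pointwise}
\begin{gathered}
\|\rho W\|_\infty+\|W\|_{2,\rho}+|\nabla W(x)|+|\nabla^2W(x)|\lesssim N(x)\ ,\\
0<s\lesssim e^{-3d}\ ,\qquad|f|\lesssim\delta^2N+\delta e^{-3d}\ .
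\end{gathered}
\end{equation}
By \eqref{eq:xi} and \eqref{eq:W}, $N(x)\le\|W\|_\rho+C\delta^2N(x)+Ce^{-3d(x)}$. Furthermore,
\[
\|W\|_\rho^2\le\|\rho W\|_\infty\|\rho W\|_{L^1}\lesssim N(x)\,(K|W|)(x)\ .
\]
Lemma~\ref{lem:kernel} shows that $s\gtrsim1$ on $B_1(x_0)$, so $e^{-3d}\lesssim Ks$. For small $\delta$ we conclude that
\begin{equation}\label{eq:N}
N\lesssim K|W|+Ks\ ,\qquad|f|\lesssim\delta^2K|W|+\delta Ks\ .
\end{equation}

\emph{Positivity.} By \eqref{eq:W} we have $W=G_2(W+s+f)$. By \eqref{eq:N} and \eqref{eq:K},
\[
|G_2f|\le\theta\,G_2|W|+\tfrac12G_2s\ ,\qquad\theta=C\delta^2\le\tfrac12\ .
\]
Hence the negative part of $W$ satisfies $W_-\le(1+\theta)G_2W_-$. Since $G_2$ has norm $1/2$ on $L^\infty$, this forces $W_-=0$. Therefore
\begin{equation}\label{eq:sandwich}
G_2\big((1-\theta)W+\tfrac12s\big)\le W\le G_2\big((1+\theta)W+2s\big)\ .
\end{equation}
The left inequality shows that $W>0$. Combined with \eqref{eq:N} and \eqref{eq:K}, it also gives $N\lesssim G_2(W+s)\le2W$. Inserting this into \eqref{eq:pointwise}, we obtain
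\begin{equation}\label{eq:harnack}
|\nabla W|+|\nabla^2W|\lesssim W\ ,\qquad|f|\lesssim\delta^2W+\delta e^{-3d}\ .
\end{equation}

\emph{The exponent.} Iterating \eqref{eq:sandwich} and summing the Neumann series, we find
\[
\tfrac12G_{1+\theta}s\le W\le2G_{1-\theta}s\ .
\]
By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:Wlower}
W\gtrsim(1+d)^{-k}e^{-\sqrt{1+\theta}\,d}\gtrsim e^{-2d}\ .
\end{equation}
For an upper bound, apply \eqref{eq:agmon} with $\nu=1-\theta$, $y=G_\nu s$ and $\rho=e^{(\sqrt\nu-\eps)d}$. It gives $\|W\|_\rho\le2\|y\|_\rho\lesssim\eps^{-1}\|s\|_\rho\lesssim\eps^{-1}$. By \eqref{eq:harnack}, $W$ varies by a bounded factor on unit balls. As $d\lesssim1/\eps$, it follows that $W\lesssim\eps^{-1}e^{-\sqrt{1-\theta}\,d}$. Thus
\begin{equation}\label{eq:exponent}
|\log W+d|\lesssim|\log\eps|+\delta^2/\eps\ .
\end{equation}

\emph{Comparison with $u$.} Let $d(x)\ge4$, $z_0=(1+\beta G)\gamma$ and $z=W+z_0$. Since $(\kappa^2-\Delta)\gamma=0$ on $B_3(x)$, we have $\|z_0\|_{H^2(B_2(x))}\lesssim e^{-3d(x)}$. By \eqref{eq:xi}, \eqref{eq:W} and $N\lesssim W$,
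\[
\|u-z\|_{L^2(B_2(x))}\lesssim\delta^2W(x)+\delta e^{-3d(x)}\ ,\qquad\|W\|_{H^2(B_2(x))}\lesssim W(x)\ .
\]
Apply \eqref{eq:inverse} to $u-I_hz$ and \eqref{eq:interp} to $z-I_hz$. Since $e^{-3d}\lesssim e^{-d}W$ by \eqref{eq:Wlower}, we get
\begin{equation}\label{eq:uW}
\|u-W\|_{L^\infty(B_1(x))}+\|\nabla(u-W)\|_{L^2(B_1(x))}\lesssim\big(\delta+e^{-d(x)}\big)W(x)\ .
\end{equation}
Choose a constant $R\ge6$ so large, and $\delta_0$ so small, that $|u-W|\le W/2$ on $\{d\ge R-1\}$. Put $\widetilde W=W+\zeta(u-W)$ with $\zeta=\min\{1,(d-R+1)_+\}$. Define
\[
\psi=-\eps\log W\ ,\qquad\tilde\psi=-\eps\log\widetilde W\ ,
\]
and return to the original metric. Then (d) holds by construction, and (a) follows from \eqref{eq:exponent} and $1/2\le\widetilde W/W\le3/2$. Estimate (c) follows from \eqref{eq:uW} and \eqref{eq:harnack}. Finally, \eqref{eq:W} becomes
\[
|\nabla\psi|^2-1=\eps\Delta\psi-(s+f)/W\ ,
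\]
so (b) follows from $s>0$, \eqref{eq:harnack} and \eqref{eq:Wlower}.
\end{proof}

\subsection{Normalization and Poisson step}\label{ssec:poisson}

Put $w=\tilde\psi-d$. By Proposition~\ref{prop:ld}, $\|w\|_\infty\lesssim\vartheta$, and $X$ is the direction of $\nabla d+\nabla w$ outside $B_{R\eps}(x_0)$. Linearizing the normalization produces a term that is linear in $\nabla w$, which can be integrated by parts, and a quadratic remainder. The first of the two lemmas below controls this remainder. The second provides the test function for the uniform estimate. We postpone their proofs until the theorem has been deduced.

Fix $x\in M$ and put $r=\dist(x,\cdot)$ and $\sigma=r+\vartheta$. The functional in \eqref{eq:L} satisfies $L(1)\lesssim1$ and $L(1/\sigma)\lesssim|\log\vartheta|$.

\begin{lemma}\label{lem:energy}
For $\omega=1$ and for $\omega=1/\sigma$,
\[
\int\omega\big(|\nabla w|^2+\mathbf 1_{B_{R\eps}(x_0)}\big)\lesssim\vartheta L(\omega)\ .
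\]
\end{lemma}

Choose a triangle containing $x$ and a function $\mu$ supported in it, with $|\mu|\lesssim h^{-2}$ and $(\mu,\chi)=\chi(x)$ for all $\chi\in S_h$. Let $\Gamma$ be the solution of $-\Delta\Gamma=\mu-|M|^{-1}$ with mean zero. Elliptic regularity and the standard bounds for the Green function of $M$ give
\begin{equation}\label{eq:Gamma}
\|\Gamma\|_{H^2}\lesssim h^{-1}\ ,\qquad|\nabla\Gamma|\lesssim(r+h)^{-1}\ ,\qquad|\nabla^2\Gamma|\lesssim r^{-2}\ \text{ for }r\ge4h\ .
\end{equation}
Let $\Gamma_h\in S_h$ have mean zero and satisfy $a(\Gamma-\Gamma_h,\chi)=0$ for all $\chi\in S_h$.

\begin{lemma}\label{lem:green}
$\|\nabla(\Gamma-\Gamma_h)\|_{L^1}\lesssim h|\log h|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The positivity of $u$ and the first estimate follow from Proposition~\ref{prop:ld}(a),(d). Outside $B_{R\eps}(x_0)$ we have $|X-\nabla d|\le2|\nabla w|$, so the second estimate follows from Lemma~\ref{lem:energy} with $\omega=1$.

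For the third, let $v=\varphi-I_hd$, and let $\bar v$ be its mean. Then $v(x)-\bar v=a(v,\Gamma)=a(v,\Gamma_h)$. We use \eqref{eq:poisson} with $\|\nabla\Gamma_h\|\lesssim h^{-1}$, Lemma~\ref{lem:green} with $|X-\nabla I_hd|\lesssim1$, and
\[
a(d-I_hd,\Gamma)=(d-I_hd,\mu-|M|^{-1})=O(h)\ .
\]
Together these give
\begin{equation}\label{eq:rep}
v(x)-\bar v=\int\langle X-\nabla d,\nabla\Gamma\rangle+O(h|\log h|)\ .
\end{equation}
Let $Z=\min\{1,(r/\vartheta-1)_+\}\nabla\Gamma$. Since $\vartheta\ge h^{2/3}\ge4h$, the bounds \eqref{eq:Gamma} show that
\[
\|\nabla\Gamma-Z\|_{L^1}\lesssim\vartheta\ ,\qquad|Z|\lesssim\sigma^{-1}\ ,\qquad|\nabla Z|\lesssim\sigma^{-2}\ .
\]
Thus we may replace $\nabla\Gamma$ by $Z$ in \eqref{eq:rep} at a cost $O(\vartheta)$.

Let $P$ be the projection orthogonal to $\nabla d$. Taylor's formula where $|\nabla w|\le1/2$, and $|X|\le1$ elsewhere, give
\[
|X-\nabla d-P\nabla w|\lesssim|\nabla w|^2+\mathbf 1_{B_{R\eps}(x_0)}\ .
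\]
By Lemma~\ref{lem:energy} with $\omega=1/\sigma$, this remainder contributes $O(\vartheta|\log\vartheta|)$. The field $PZ=Z-\langle Z,\nabla d\rangle\nabla d$ has bounded variation, and $|\operatorname{div}(PZ)|\lesssim|\nabla Z|+|Z||\nabla^2d|$ as measures. Hence, by \eqref{eq:L},
\[
\Big|\int\langle P\nabla w,Z\rangle\Big|\le\|w\|_\infty\int|\operatorname{div}(PZ)|\lesssim\vartheta|\log\vartheta|\ .
\]
Since $h|\log h|\lesssim\vartheta$, we have shown that $|v(x)-\bar v|\lesssim\vartheta|\log\vartheta|$ for every $x$. As $v(x_0)=0$ and $|d-I_hd|\lesssim h$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Both $e^{-d/\eps}$ and $\mathbf 1_{B_{R\eps}(x_0)}$ are $O(\eps/d)$, so
\begin{equation}\label{eq:small}
\int\omega\big(\delta^2+e^{-d/\eps}+\mathbf 1_{B_{R\eps}(x_0)}\big)\lesssim\vartheta L(\omega)\ .
\end{equation}
On balls of radius $\eps$, the functions $\omega$ and $e^{-d/\eps}$ vary by bounded factors. Summing Proposition~\ref{prop:ld}(c) over a cover with bounded overlap therefore gives $\int\omega|\nabla(\tilde\psi-\psi)|^2\lesssim\vartheta L(\omega)$.

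It remains to treat $\psi-d$. Almost everywhere,
\[
|\nabla(\psi-d)|^2=|\nabla\psi|^2-1-2\langle\nabla d,\nabla(\psi-d)\rangle\ .
\]
Multiply by $\omega$, insert Proposition~\ref{prop:ld}(b), and integrate by parts. With \eqref{eq:small} we obtain
\[
\int\omega|\nabla(\psi-d)|^2\lesssim\eps\int|\nabla\psi||\nabla\omega|+\vartheta L(\omega)+\|\psi-d\|_\infty\int\big(\omega|\Delta d|+|\nabla\omega|\big)\ .
\]
This is $O(\vartheta L(\omega))$ by Proposition~\ref{prop:ld}(a),(b) and \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
Put $v=I_h\Gamma-\Gamma_h$. The usual $L^2$ error estimate gives $\|v\|\lesssim h^2\|\Gamma\|_{H^2}\lesssim h$. Let $\rho=r+h$ and $\chi=I_h(\rho^2v)$. By \eqref{eq:super} and \eqref{eq:inverse},
\[
a(v,\chi)\ge c\|\rho\nabla v\|^2-C\|v\|^2\ ,\qquad\|\rho^{-1}\nabla\chi\|\lesssim\|\rho\nabla v\|+\|v\|\ .
\]
On the other hand, $a(v,\chi)=a(I_h\Gamma-\Gamma,\chi)$, and $\|\rho\nabla(\Gamma-I_h\Gamma)\|\lesssim h|\log h|^{1/2}$ by \eqref{eq:interp} and \eqref{eq:Gamma}. Hence $\|\rho\nabla(\Gamma-\Gamma_h)\|\lesssim h|\log h|^{1/2}$. The claim follows from the Cauchy--Schwarz inequality, since $\|\rho^{-1}\|\lesssim|\log h|^{1/2}$.
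\end{proof}

\section{Mesh Regime and Optimality}

This section shows that neither $h^2/t$ nor $\sqrt t$ can be removed from Theorem~\ref{thm:upper}. Call two points $x_*,y_*\in M$ an \emph{oblique pair} if they are joined by exactly two minimizing geodesics, they are not conjugate along either of them, and the two directions of arrival at $y_*$ are not opposite.

\begin{theorem}\label{thm:lower}
For all sufficiently small $h$ and $t$, with no relation between them,
\[
\Err(h,t)\gtrsim\min\{1,h^2/t\}\ .
\]
If $M$ contains an oblique pair, then
\[
\Err(h,t)\gtrsim\min\{1,\sqrt t+h^2/t\}\ge h^{2/3}\ .
\]
\end{theorem}

\begin{remark}
When $M$ contains an oblique pair, Theorems \ref{thm:upper} and \ref{thm:lower} determine $\Err(h,t)$ in the Euclidean regime up to logarithmic factors. A small time step then achieves $\Err=h^{2/3+o(1)}$ if and only if $t=h^{4/3+o(1)}$. We do not know whether the logarithms are necessary. The lower bounds concern the worst source, so they do not exclude better accuracy on a mesh designed for one particular source.
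\end{remark}

\begin{example}
Let $M=\mathbb R^2/\Lambda$ be a flat torus. The origin forms an oblique pair with every interior point of a side of its Voronoi cell, other than the midpoint of that side. So both bounds apply, even to the equilateral triangulations of the hexagonal torus.
\end{example}

One might hope that the Poisson step averages out oscillating errors in $X$. The next lemma shows that it cannot do so, because an error in direction always shortens the component of $X$ along $\nabla d$.

\begin{lemma}\label{lem:bias}
For every $t>0$ and every source, $\|X-\nabla d\|^2\lesssim\|\varphi-d\|_\infty$ and $h\lesssim\|\varphi-d\|_\infty$.
\end{lemma}

\begin{proof}
On a triangle at $x_0$, the function $d$ equals the flat distance to $x_0$ up to $O(h^2)$. Along the opposite edge it therefore deviates from every affine function by at least $ch$. This proves the second claim.

Put $Y=X-\nabla d$. Since $|X|\le1=|\nabla d|$, we have
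\[
\tfrac12\|Y\|^2\le\int\langle\nabla d,\nabla d-X\rangle=\int\langle\nabla d,\nabla(d-\varphi)\rangle+\int\langle\nabla d,\nabla\varphi-X\rangle\ .
\]
The first term on the right is $O(\|\varphi-d\|_\infty)$, since $\Delta d$ is a finite measure. Take $\bar d$ from Lemma~\ref{lem:dist}. By \eqref{eq:poisson} with $\chi=\bar d$, the second term is $O(h^{1/2}\|\nabla\varphi-X\|+h^2)$. By \eqref{eq:poisson} with $\chi=\varphi-\bar d$,
\[
\|\nabla\varphi-X\|\lesssim\|\nabla\bar d-X\|+h\lesssim\|Y\|+h^{1/2}\ .
\]
Young's inequality now gives $\|Y\|^2\lesssim\|\varphi-d\|_\infty+h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Choice of the source.} Fix $r_0>0$ smaller than a quarter of the injectivity radius. For each vertex $p$ choose a neighbour $p'$, and let $U_p$ be the union of the triangles containing $p$ or $p'$. Given a source $x_0$, call $p$ \emph{transversal} if $r_0\le d(p)\le2r_0$ and $|\langle\nabla d,\tau\rangle|\ge c_1$ for all unit tangents $\tau$ of the edges containing $p$ or $p'$.

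For fixed $p$, there are at least $ch^{-2}$ sources with $r_0\le d(p)\le2r_0$. The direction $\nabla d(p)$ is determined by the geodesic from $p$ to $x_0$, and the number of relevant edges is bounded. So the sources that violate the second condition lie in boundedly many sectors at $p$ of angle $O(c_1+h)$. There are $O((c_1+h)h^{-2})$ such sources. Fix $c_1$ small. Counting pairs $(x_0,p)$, we find a source with at least $ch^{-2}$ transversal vertices.

\emph{The error near a transversal vertex.} Let $p$ be transversal, and put
\[
\alpha_p=h+\sup_{U_p}|X-\nabla d|\ .
\]
On each triangle of $U_p$, the fields $X$ and $\nabla d$ have bounded derivatives. Hence
\begin{equation}\label{eq:alpha}
h^2\alpha_p^2\lesssim\int_{U_p}|X-\nabla d|^2+h^4\ .
\end{equation}
Suppose that $\alpha_p\le\alpha_0$ for a small constant $\alpha_0$. On each triangle $T\subset U_p$ we then have $\nabla u=-\lambda_T(\nabla d+O(\alpha_p))$ with a constant $\lambda_T>0$. The tangential derivative of $u$ is continuous across edges. By transversality, $\lambda_T/\lambda_{T'}=1+O(\alpha_p)$ whenever $T$ and $T'$ share an edge containing $p$ or $p'$. There is thus a single $\lambda>0$ with
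\[
\nabla u=-\lambda\big(\nabla d+O(\alpha_p)\big)\quad\text{on }U_p\ .
\]
For $q\in\{p,p'\}$ we have $a(d,\chi_q)=-(\Delta d,\chi_q)=O(h^2)$, and so $a_h(u,\chi_q)=O(\lambda\alpha_ph)$. Since $A_q\gtrsim h^2$, equation \eqref{eq:heat} gives
\begin{equation}\label{eq:uq}
|u(p)|+|u(p')|\lesssim t\lambda\alpha_p/h\ .
\end{equation}
Transversality also gives $|u(p)-u(p')|\gtrsim\lambda h$. Therefore $\alpha_p\gtrsim\delta^2$. In particular, if $\delta\ge\delta_0$, then $\alpha_p\gtrsim1$ at every transversal vertex.

If $\delta\le\delta_0$, Proposition~\ref{prop:ld} applies, and $U_p\subset\{d\ge R\eps\}$ for small $t$. By (a), (b) and (d), the function $u$ is positive and varies by a bounded factor on $U_p$. Thus $|\nabla\tilde\psi|$ is comparable to $\eps\lambda/u(p)$ throughout $U_p$, and \eqref{eq:uq} becomes
\[
\alpha_p\gtrsim\delta/|\nabla\tilde\psi|\quad\text{on }U_p\ .
\]
By (b) and (c) we have $\|\nabla\tilde\psi\|\lesssim1$, and the sets $U_p$ have bounded overlap. Chebyshev's inequality shows that at least half of the transversal vertices satisfy $\alpha_p>\alpha_0$ or $\alpha_p\gtrsim\delta$.

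In both cases, summing \eqref{eq:alpha} yields $\min\{1,\delta^2\}\lesssim\|X-\nabla d\|^2+h^2$. The first claim follows from Lemma~\ref{lem:bias}.

\emph{The error near the cut locus.} Let $x_*,y_*$ be an oblique pair. In view of the first claim, it suffices to prove $\Err\gtrsim\eps$ when $\delta\le\delta_0$. Choose a source within distance $2h$ of $x_*$. In a fixed neighbourhood of $y_*$ we have $d=\min\{d_1,d_2\}$, where $d_1$ and $d_2$ are the lengths of the geodesics close to the two minimizing ones. These functions are smooth, with bounds uniform in $x_0$, and $|\nabla d_1\pm\nabla d_2|\ge c_2>0$.

The set $\{d_1=d_2\}$ contains a smooth arc of fixed length near $y_*$. Along it, $d$ has derivative $|\nabla d_1+\nabla d_2|/2\ge c_2/2$. Now $|\psi-d|\lesssim\vartheta$ is small and $|\nabla\psi|\lesssim1$. Hence $|\nabla\psi|\ge c_2/4$ on a part of the arc of length at least $c$. Choose at least $c'/\eps$ points $y$ in this part, at mutual distances at least $2\eps$.

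Since $|\nabla^2\psi|\lesssim1/\eps$, there is a constant $c_3\in(0,1)$ such that, on each ball $B_{c_3\eps}(y)$, we have $|\nabla\psi|\ge c_2/8$ and the field $\nabla\psi/|\nabla\psi|$ stays within $c_2/8$ of its value at $y$, up to parallel transport. The field $\nabla d$ jumps by at least $c_2$ across the arc. For small $t$, the two fields therefore differ by at least $c_2/4$ on one of the two sides, and
\[
\int_{B_{c_3\eps}(y)}\Big|\frac{\nabla\psi}{|\nabla\psi|}-\nabla d\Big|^2\gtrsim\eps^2\ .
\]
On the other hand, Proposition~\ref{prop:ld}(c),(d) gives
\[
\int_{B_{c_3\eps}(y)}\Big|\frac{\nabla\psi}{|\nabla\psi|}-X\Big|^2\lesssim\big(\delta^2+e^{-c/\eps}\big)\eps^2\ ,
\]
which is negligible in comparison once $\delta_0$ and $t$ are small. Summing over $y$, we obtain $\|X-\nabla d\|^2\gtrsim\eps$. Lemma~\ref{lem:bias} completes the proof.
\end{proof}

\end{document}
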